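\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Periodic slices of non-pseudoconvex open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\le m<n$ we construct a periodic $m$-dimensional complex submanifold $X\subset\C^n$ whose fine copies $a+\eps X$ turn the theory of $m$-subharmonic functions into complex analysis in dimension $m$. A bounded open set is $m$-pseudoconvex if and only if its slices by these copies are Stein up to an error tending to zero with $\eps$. For $m=2$ and a $\mathcal C^2$-smooth boundary this means that the Levi form has non-negative trace. Moreover, the $m$-subharmonic functions are exactly the limits of plurisubharmonic functions on the slices, $m$-subharmonic hulls are limits of polynomial hulls, and the complex Hessian equation is the limit of the Monge--Amp\`ere equations on the slices.
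\end{abstract}

\maketitle

The pseudoconvexity of an open set $D\subset\C^n$ is decided by its intersections with two-dimensional planes (see \cite{Hit}, \cite{Jac}). So a non-pseudoconvex set always has bad slices, and one may ask how many good ones it can have. The following is known:

\begin{enumerate}
\item if $D$ is not pseudoconvex, then the points through which all two-dimensional planar slices are pseudoconvex lie in a complex hyperplane \cite{NT};

\item if, in addition, $D$ is $\mathcal C^2$-smooth, then there is no such point \cite{NP} (see \cite{Por} for rough boundaries);

\item let $D$ be bounded and smooth, and let its Levi form have at least $m-1$ positive eigenvalues everywhere. Suppose that through each boundary point there passes an $m$-dimensional complete intersection which is transversal to $\partial D$ and meets $D$ in a strictly pseudoconvex set. Then $D$ is convex with respect to the solutions of Basener's equation $\bar\partial f\wedge(\partial\bar\partial f)^{n-m}=0$ \cite{Bas}. This is shown in \cite{IP}, where it is asked whether such slices exist.
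\end{enumerate}

Consider the domain
$$D=\{z\in\C^3:|z_1|^2+|z_2|^2-|z_3|^2/3<1,\ \|z\|<2\}.$$
The plane $z_2=0$ finds a negative eigenvalue of the Levi form. But the positive eigenvalue is larger, and a surface whose tangent plane turns very quickly should see only some average of the two.

We shall show that this is the case and identify the average. It is the one behind the $m$-subharmonic functions and the complex Hessian equation (see \cite{Li}, \cite{Blo}, \cite{ACH}). These objects are defined by inequalities for symmetric functions of eigenvalues. For $m<n$ they are not biholomorphically invariant, and to our knowledge no description of them by holomorphic functions has been known. We construct one $m$-dimensional manifold whose fine copies give such a description, for open sets (Theorem \ref{sets}), functions (Theorem \ref{fun}), the Dirichlet problem (Proposition \ref{MA}) and hulls (Theorem \ref{hull}).

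The method is that of periodic correctors and perturbed test functions (cf.~\cite{Eva}; for the complex Monge--Amp\`ere equation with periodic right-hand side in $\C^n$ see \cite{HT}). The new point is that on a subvariety of a very general abelian variety the cell problems can be solved by means of the numerical criteria of Demailly--P\u aun \cite{DP} and G.~Chen \cite{Che}.
\smallskip

From now on $2\le m<n$, $dd^c=i\partial\bar\partial$ and $\beta=dd^c\|z\|^2$. We identify Hermitian forms with constant real $(1,1)$-forms. Thus $\beta(\xi)=\|\xi\|^2$, and $|\ell|^2=i\,d\ell\wedge d\bar\ell$ for a linear form $\ell$. If $T\subset\C^n$ is a subspace of dimension $d$ and $\gamma$ is a constant $(j,j)$-form, put
$$\sigma_T(\gamma)=\frac{(\gamma\wedge\beta^{d-j})|_T}{\beta^d|_T}.$$
So $\sigma_T(H^j)$ is the normalized $j$-th elementary symmetric function of the eigenvalues of $H|_T$. Let $\Gamma_k(T)$ be the set of Hermitian forms $H$ on $T$ with $\sigma_T(H^j)>0$ for $1\le j\le k$. We omit $T$ if $T=\C^n$. Three facts will be used.

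\begin{itemize}
\item[(G1)] $\Gamma_k(T)$ is an open convex cone. It is the component of $\{\sigma_T(H^k)>0\}$ containing $\beta$, and it is stable under adding semipositive forms \cite{Gar}.

\item[(G2)] If $H\notin\overline{\Gamma_k(T)}$, then $\sigma_T(H\wedge\alpha^{k-1})<0$ for some $\alpha\in\Gamma_k(T)$. Indeed, take $t>0$ with $H+t\beta\in\partial\Gamma_k(T)$ and $\alpha=H+(t+s)\beta$. The polynomial $p(s)=\sigma_T(\alpha^k)$ vanishes at $0$ and is positive for $s>0$. So $\sigma_T(H\wedge\alpha^{k-1})=p(s)-(t+s)p'(s)/k<0$ for small $s>0$.

\item[(G3)] If $\ell\ne0$ and $T=\ker\ell$, then $|\ell|^2\wedge|\ell|^2=0$ and $\sigma(|\ell|^2\wedge\gamma)=c\,\sigma_T(\gamma)$ with $c=c(\ell)>0$. Hence $H|_T\in\Gamma_{m-1}(T)$ implies $H+t|\ell|^2\in\Gamma_m$ for all large $t$.
\end{itemize}

An upper semicontinuous function $u$ with values in $[-\infty,\infty)$ is \textit{$m$-subharmonic} if $dd^c\phi(p)\in\overline{\Gamma_m}$ whenever $\phi\in\mathcal C^2$ and $u-\phi$ has a finite local maximum at $p$. This agrees with the definition in \cite{Blo} (see \cite{Lu}), except that we allow $u\equiv-\infty$ on components. The class is closed under finite maxima and decreasing limits. A smooth $u$ is \textit{strictly} $m$-subharmonic if $dd^cu\in\Gamma_m$ everywhere. By convolution, an $m$-subharmonic function is, near any compact set, a decreasing limit of smooth strictly $m$-subharmonic ones, and the convergence is uniform if it is continuous. An open set is \textit{$m$-pseudoconvex} if it has a continuous $m$-subharmonic exhaustion function. The domain in the example is $2$-pseudoconvex, since the form with eigenvalues $1,1,-1/3$ lies in $\Gamma_2$.

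Now we define the slices. By a theorem of Mattuck (\cite{Mat}; see \cite[Section 17.4]{BL}), on a very general principally polarized abelian variety $A=\C^n/\Lambda$ every Hodge class is a multiple of a power of the polarization. Fix such an $A$, and choose linear coordinates in which the polarization is represented by $\beta$. The class of a $j$-dimensional subvariety $V\subset A$ is then a multiple of $\beta^{n-j}$. Therefore
\begin{equation}\label{class}
\int_V\gamma=\sigma(\gamma)\int_V\beta^j\quad\text{for every constant $(j,j)$-form }\gamma.
\end{equation}
Let $Y\subset A$ be a smooth complete intersection of $n-m$ very ample divisors, let $\pi:\C^n\to A$ be the projection, and put $X=\pi^{-1}(Y)$. This is a closed $m$-dimensional submanifold of $\C^n$, given by the vanishing of $n-m$ theta functions. By the Lefschetz theorem, $Y$ is connected and $\pi_1(Y)\to\pi_1(A)$ is onto. So $X$ is connected.

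A \textit{slice of mesh $\eps$} is a set $S=a+\eps X$ with $a\in\C^n$ and $\eps>0$. Slices of any mesh pass through any given point. There is a constant $C_0$ such that every point of $\C^n$ is within $C_0\eps$ of $S$. Let $y_S:S\to Y$ be the map $y_S(z)=\pi((z-a)/\eps)$. As subspaces of $\C^n$, the tangent spaces $T_zS$ and $T_yY$ coincide for $y=y_S(z)$. If $g$ is a $\mathcal C^2$-function on an open set in $\C^n$ and $\psi\in\mathcal C^\infty(Y)$, then the Levi form on $S$ of $g+\eps^2\psi\circ y_S$ at $z$ equals
\begin{equation}\label{levi}
dd^cg(z)|_{T_yY}+dd^c\psi(y).
\end{equation}

Everything below rests on the next proposition.

\begin{proposition}\label{cell} Let $H$ be a Hermitian form on $\C^n$, regarded as a closed form on $Y$.

{\rm (i)} If $H\in\Gamma_m$, then there is a unique $\psi_H\in\mathcal C^\infty(Y)$ with $\int_Y\psi_H\beta^m=0$ such that
$$H+dd^c\psi_H>0,\qquad (H+dd^c\psi_H)^m=\sigma(H^m)\beta^m\quad\text{on }Y.$$
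The function $(H,y)\mapsto\psi_H(y)$ is smooth on $\Gamma_m\times Y$.

{\rm (ii)} If $H\notin\overline{\Gamma_m}$, then there is a $\psi\in\mathcal C^\infty(Y)$ such that $H+dd^c\psi$ has a negative eigenvalue at every point of $Y$.

{\rm (iii)} Let $\ell\neq0$ be a linear form and $T=\ker\ell$. If $H|_T\notin\overline{\Gamma_{m-1}(T)}$, then there are $t>0$ and $\psi\in\mathcal C^\infty(Y)$ such that $H-t|\ell|^2+dd^c\psi$ has at least two negative eigenvalues at every point of $Y$.
\end{proposition}

\begin{proof} (i) By \cite[Theorem 0.1]{DP}, the K\"ahler cone of $Y$ is a connected component of the set of real $(1,1)$-classes $\alpha$ such that $\int_V\alpha^{\dim V}>0$ for all irreducible analytic sets $V\subset Y$ of positive dimension. By (\ref{class}), the class of any $H\in\Gamma_m$ belongs to this set. Since $\Gamma_m$ is connected and contains $\beta$, all these classes are K\"ahler.

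By (\ref{class}) again, $\int_YH^m=\sigma(H^m)\int_Y\beta^m$. So Yau's theorem \cite{Yau} provides $\psi_H$. The linearization of the equation is, up to a positive factor, the Laplacian of the K\"ahler metric $H+dd^c\psi_H$. It is an isomorphism between the H\"older spaces of functions with mean zero. The implicit function theorem gives the smoothness.

(ii) Take $\alpha\in\Gamma_m$ as in (G2) and a K\"ahler form $\omega$ on $Y$ in its class. By (\ref{class}), $\int_YH\wedge\omega^{m-1}<0$. Solving a Poisson equation, we find $\psi$ and a constant $c>0$ with $(H+dd^c\psi)\wedge\omega^{m-1}=-c\,\omega^m$.

(iii) We use the following result \cite[Theorem 1.1]{Che}. Let $\omega_0$ and $\chi$ be K\"ahler forms on $Y$, and put $c=m\int_Y\chi\wedge\omega_0^{m-1}/\int_Y\omega_0^m$. Suppose that for some $\kappa>0$
$$\int_V\Big((c-(m-j)\kappa)\,\omega_0^j-j\,\chi\wedge\omega_0^{j-1}\Big)\ge0$$
for all $j$-dimensional subvarieties $V\subset Y$, $1\le j\le m$. Then there is a K\"ahler form $\omega$ in the class of $\omega_0$ with $\tr_\omega\chi=c$.

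By (G2), applied on $T$, and (G3), there is an $\alpha\in\Gamma_m$ with $\alpha|_T\in\Gamma_{m-1}(T)$ and $\sigma_T(H\wedge\alpha^{m-2})<0$. For small $s>0$ and all $t>0$ the forms $\alpha+sH$ and $\alpha+t|\ell|^2$ lie in $\Gamma_m$. Put
$$c_j=j\,\frac{\sigma\big((\alpha+sH)\wedge(\alpha+t|\ell|^2)^{j-1}\big)}{\sigma\big((\alpha+t|\ell|^2)^j\big)},\qquad 1\le j\le m.$$
Let $t\to\infty$. By (G3), $c_1\to0$, and for $j\ge2$
$$c_j\to(j-1)(1+sb_j),\qquad\text{where } b_j=\frac{\sigma_T(H\wedge\alpha^{j-2})}{\sigma_T(\alpha^{j-1})}.$$
Since $b_m<0$, we may fix a small $s$ and then a large $t$ such that
$$\max_{j<m}c_j<c_m<m-1.$$

By (i), there are K\"ahler forms $\chi$ and $\omega_0$ on $Y$ in the classes of $\alpha+sH$ and $\alpha+t|\ell|^2$, respectively. By (\ref{class}), $c=c_m$, and Chen's condition reads $c_m-(m-j)\kappa\ge c_j$. This holds for small $\kappa$. So we get a K\"ahler form $\omega$ such that the $m$ positive eigenvalues of $\chi$ with respect to $\omega$ have sum less than $m-1$. At each point at least two of them are less than $1$. Thus $\chi-\omega$ has at least two negative eigenvalues. By the $dd^c$-lemma, $\chi-\omega=sH-t|\ell|^2+dd^c\psi$ for some $\psi$, and it remains to divide by $s$.
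\end{proof}

Part (i) carries over from constant to variable forms.

\begin{lemma}\label{app} Let $V\subset\C^n$ be a bounded open set, and let $u$ be smooth and strictly $m$-subharmonic near $\overline V$. Then there are $C,\eps_0>0$ such that for every slice $S$ of mesh $\eps<\eps_0$ there is a smooth strictly plurisubharmonic function $u_S$ on $S\cap V$ with
$$|u_S-u|\le C\eps^2,\qquad\left|\frac{(dd^cu_S)^m}{\beta^m}-\sigma\big((dd^cu)^m\big)\right|\le C\eps.$$
\end{lemma}

\begin{proof} Put $H(z)=dd^cu(z)$ and $\Psi(z,y)=\psi_{H(z)}(y)$. This is a smooth function near $\overline V\times Y$. Set
$$u_S(z)=u(z)+\eps^2\Psi(z,y_S(z)).$$
The map $z\mapsto(z,y_S(z))$ is holomorphic, with differential $\xi\mapsto(\xi,\xi/\eps)$. Hence, for $\xi\in T_zS$ and $y=y_S(z)$,
\begin{align*}
dd^cu_S(z)(\xi)&=H(z)(\xi)+dd^c\Psi(z,y)(\eps\xi,\xi)\\
&=\big(H(z)+dd^c\psi_{H(z)}(y)\big)(\xi)+O(\eps\|\xi\|^2),
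\end{align*}
uniformly on $\overline V\times Y$. Now use Proposition \ref{cell}(i) and compactness.
\end{proof}

To treat arbitrary boundaries, we say that an open set $\Omega\subset\C^n$ satisfies the \textit{Levi condition} $(L_m)$ if the following holds. Whenever $p\notin\Omega$ and $r$ is a $\mathcal C^2$-function near $p$ with $r(p)=0$, $dr(p)\ne0$ and $\{r<0\}\subset\Omega$ near $p$, then
$$dd^cr(p)|_T\in\overline{\Gamma_{m-1}(T)},\qquad\text{where }T=\ker\partial r(p).$$
If $\Omega$ has a $\mathcal C^2$ defining function $r_0$, it is enough to check this for $r=r_0$. Indeed, for any other $r$ we have $p\in\partial\Omega$ and $r\ge0$ on $\{r_0\ge0\}$ near $p$. So $dr(p)=c\,dr_0(p)$ with $c>0$, and $dd^cr(p)\ge c\,dd^cr_0(p)$ on $T$.

Our first main result says which open sets have almost pseudoconvex slices.

\begin{theorem}\label{sets} For a bounded open set $D\subset\C^n$ the following are equivalent:

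{\rm (a)} $D$ is $m$-pseudoconvex;

{\rm (b)} for every compact set $K\subset D$ there is an $\eps_0>0$ such that every slice $S$ of mesh less than $\eps_0$ has a Stein open subset $U$ with
$$K\cap S\subset U\subset D\cap S;$$

{\rm (c)} $D$ satisfies $(L_m)$.

In particular, if $m=2$ and $D$ is $\mathcal C^2$-smooth, then {\rm (b)} holds if and only if the Levi form of $\partial D$ has non-negative trace at every point.
\end{theorem}

We need two lemmas. The first one concerns limits of Stein sets.

\begin{lemma}\label{ker} Let $S_k$ be slices of mesh $\eps_k\to0$, and let $U_k\subset S_k$ be Stein open sets. Denote by $E$ the closed set of the points each neighborhood of which meets $S_k\setminus U_k$ for infinitely many $k$. Then $\C^n\setminus E$ satisfies $(L_m)$.
\end{lemma}

\begin{proof} Suppose that $(L_m)$ fails for some $p\in E$ and some $r$. Adding a small multiple of $\|z-p\|^2$ to $r$, we may assume that $r>0$ on $E\setminus\{p\}$ near $p$. Take $t$ and $\psi$ from Proposition \ref{cell}(iii) for $H=dd^cr(p)$ and $\ell=\partial r(p)$. The function $g=r-tr^2/2$ satisfies $dd^cg(p)=H-t|\ell|^2$. Choose a closed ball $B$ centered at $p$ such that $g>0$ on $E\cap B\setminus\{p\}$ and the form (\ref{levi}) has two negative eigenvalues for all $z\in B$, $y\in Y$.

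Passing to a subsequence, we find points $w_k\in S_k\setminus U_k$ tending to $p$. Let $z_k$ be a minimum point of $g_k=g+\eps_k^2\psi\circ y_{S_k}$ on $(S_k\setminus U_k)\cap B$. Any cluster point of $(z_k)$ lies in $E\cap B\cap\{g\le0\}$, so $z_k\to p$. Fix a large $k$. Then $z_k\notin U_k$, the set $\{g_k<g_k(z_k)\}$ lies in $U_k$ near $z_k$, and the Levi form of $g_k$ at $z_k$ has two negative eigenvalues.

This contradicts the Kontinuit\"atssatz. Indeed, there is a two-dimensional submanifold of $S_k$, with coordinates $\zeta$ centered at $z_k$, on which
$$g_k-g_k(z_k)\le-\Re P(\zeta)-c\|\zeta\|^2,\qquad\|\zeta\|\le\varrho.$$
Here $c>0$, $\varrho>0$ is small, and $P$ is a polynomial with $P(0)=0$. After a small change of $P$ and $c$, we may assume that $P\not\equiv0$. The curves $\{P=\tau,\ \|\zeta\|\le\varrho\}$, $\tau>0$, lie in $U_k$. Their boundaries lie in the compact subset $\{\Re P\ge0,\ \|\zeta\|=\varrho\}$ of $U_k$. Since $P$ is open, the curves accumulate at $z_k$. So $U_k$ is not holomorphically convex.
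\end{proof}

The second lemma replaces Oka's lemma on the boundary distance. Statements of this type are known for other cones (cf.~\cite{HL}); we give a proof for the case we need.

\begin{lemma}\label{oka} Let $\Omega\subset\C^n$ be an open set satisfying $(L_m)$, and let $\B_R=\{\|z\|<R\}$ be a ball with $\overline{\B_R}\not\subset\Omega$. Put
$$d_\Omega=\dist(\cdot,\C^n\setminus\Omega),\qquad\rho=-\log d_\Omega+\eta\|z\|^2,\qquad\eta=\frac1{8R^2}.$$
For every compact set $Q\subset\Omega\cap\overline{\B_R}$ there is a $t=t(Q)>0$ such that
$$dd^c\Phi(z_0)+t|\partial\Phi(z_0)|^2\in\Gamma_m$$
whenever $\Phi\in\mathcal C^2$ and $\rho-\Phi$ has a local maximum at $z_0\in Q$.
\end{lemma}

\begin{proof} We may assume that $\Phi(z_0)=\rho(z_0)$. Put $\phi=\Phi-\eta\|z\|^2$. Let $p\notin\Omega$ be a nearest point to $z_0$. Write
$$v=p-z_0,\qquad d=\|v\|\le2R,\qquad M=\frac1{2d^2},$$
and let $P$ be the orthogonal projection onto $T=v^\perp$. Near $z_0$ we have $\phi\ge-\log d_\Omega\ge-\log\|z-p\|$, with equality at $z_0$. Therefore
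\begin{equation}\label{jet}
\partial\phi(z_0)(\xi)=M\langle\xi,v\rangle,\qquad dd^c\phi(z_0)(\xi)\ge-M\|P\xi\|^2.
\end{equation}

The form $G=dd^c\phi(z_0)+\eta\beta/4$ is positive on $v$. So the $G$-orthogonal complement $W_0$ of $v$ is a hyperplane transversal to $v$. Define a form $G_0$ on $T$ by $G_0(P\xi)=G(\xi)$, $\xi\in W_0$. Then $G\ge G_0\circ P$ on $\C^n$, and $G_0\ge-M\beta$ by (\ref{jet}).
\smallskip

\noindent{\it Claim.} $G_0\in\overline{\Gamma_{m-1}(T)}$.
\smallskip

Use the affine coordinates $z=z_0+\xi+\lambda v$, where $\xi\in W_0$ and $\lambda\in\C$. Near $p$, which corresponds to $\xi=0$ and $\lambda=1$, put
$$r(z)=\log|\lambda|+\phi(z_0+\xi)-\phi(z_0).$$
If $r(z)<0$, then $\|\lambda v\|<e^{-\phi(z_0+\xi)}\le d_\Omega(z_0+\xi)$, and so $z\in\Omega$. By (\ref{jet}), $\partial r(p)=M\langle\cdot,v\rangle$, which has kernel $T$. If $\xi+\lambda v\in T$, then $\xi+\lambda v=P\xi$ and
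$$dd^cr(p)(P\xi)=dd^c\phi(z_0)(\xi)\le G_0(P\xi).$$
The claim follows from $(L_m)$ and (G1).
\smallskip

Next we cut off the large eigenvalues of $G_0$. On $Q$ we have a bound $M\le M_Q$. Consider the vectors in $(\frac\eta4\mathbb Z)^{n-1}$ whose coordinates are at least $-M_Q$ and are the eigenvalues of a form in $\overline{\Gamma_{m-1}(\C^{n-1})}$. By Dickson's lemma, this set has finitely many minimal elements for the coordinatewise order. Let $N>0$ bound their coordinates; it depends only on $Q$.

If $\mu_i$ are the eigenvalues of $G_0$, let $G_1$ be the form on $T$ with the same eigenvectors and with eigenvalues $\nu_i=\min(\mu_i+\eta/4,N)$. Rounding the $\mu_i$ up to multiples of $\eta/4$, we see that $(\nu_i)$ dominates one of the minimal elements. Hence
\begin{equation}\label{G1}
G_1\in\overline{\Gamma_{m-1}(T)},\qquad-M\beta\le G_1\le N\beta.
\end{equation}
Since $G_1\le G_0+\eta\beta/4$, we also have
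$$dd^c\Phi(z_0)=G+3\eta\beta/4\ge G_2:=G_1\circ P+\eta\beta/2.$$

Put $\ell=\partial\Phi(z_0)=M\langle\cdot,v\rangle+\eta\langle\cdot,z_0\rangle$. Its norm is at least $1/(4R)-1/(8R)>0$. For $\xi\in W:=\ker\ell$ we have $|\langle\xi,v\rangle|/d\le2d\eta R\|\xi\|$. Thus
$$(1-\kappa)\|\xi\|^2\le\|P\xi\|^2\le\|\xi\|^2,\qquad\text{where }\kappa=4d^2\eta^2R^2\le\frac14,\quad\kappa M=\frac\eta4.$$
By the minimax principle, the eigenvalues of $(G_1\circ P)|_W$ are $\vartheta_i\nu_i$ with $\vartheta_i\in[1-\kappa,1]$. As $\nu_i\ge-M$, we have $\vartheta_i\nu_i\ge(1-\kappa)\nu_i-\kappa M$. So the eigenvalues of $G_2|_W$ are at least $(1-\kappa)\nu_i+\eta/4$. It follows that $G_2|_W\in\Gamma_{m-1}(W)$, and by (G3), $G_2+t|\ell|^2\in\Gamma_m$ for all large $t$.

In the last paragraph we have used only that $z_0\in Q$, $\|v\|=d_\Omega(z_0)$ and (\ref{G1}). The triples $(z_0,v,G_1)$ with these properties form a compact set, and $G_2$ and $\ell$ depend continuously on them. Since $\Gamma_m$ is open, one $t$ serves for all of them.
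\end{proof}

Let $\chi:\R\to\R$ be smooth with $\chi'>0$. If a test function $\Psi$ touches $\chi\circ\rho$ from above at $z_0$, then $\Phi=\chi^{-1}\circ\Psi$ touches $\rho$ from above there, and
$$dd^c\Psi=\chi'(\Phi)\Big(dd^c\Phi+\frac{\chi''(\Phi)}{\chi'(\Phi)}|\partial\Phi|^2\Big).$$
So $\chi\circ\rho$ passes the test for $m$-subharmonicity at every $z_0\in Q$ at which $(\chi''/\chi')(\rho(z_0))\ge t(Q)$.

\begin{proof}[Proof of Theorem \ref{sets}] (a)$\Rightarrow$(b). Let $u$ be a continuous $m$-subharmonic exhaustion with $u<0$ on $K$, and put $V=\{u<3\}$. Regularize $u$ near $\overline V$ and apply Lemma \ref{app}. On every sufficiently fine slice $S$ we get a smooth strictly plurisubharmonic function $w$ on $S\cap V$ with $|w-u|<1$. The set $U=\{z\in S\cap V:w(z)<1\}$ contains $K\cap S$ and lies in $\{u<2\}$. So $1/(1-w)$ is a strictly plurisubharmonic exhaustion of $U$, and $U$ is Stein by Grauert's theorem.

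(b)$\Rightarrow$(c). Let $p\notin D$ and $r$ be as in $(L_m)$. Take compact sets $K_k$ whose interiors increase to $D$. By (b), there are slices $S_k\ni p$ with mesh tending to $0$ and Stein sets $U_k$ with $K_k\cap S_k\subset U_k\subset D\cap S_k$. The set $E$ from Lemma \ref{ker} contains $p$ and does not meet $D$. Hence $\{r<0\}\subset\C^n\setminus E$ near $p$, and the lemma gives the required property of $dd^cr(p)$.

(c)$\Rightarrow$(a). Apply Lemma \ref{oka} with $\Omega=D\subset\B_R$. The sets $Q_s=\{\rho\le s\}$ are compact. Choose a smooth $\chi$ with $\chi'>0$ and $\chi''(s)/\chi'(s)\ge t(Q_{\lceil s\rceil})$ for all $s\ge\min\rho$. Then $\chi\circ\rho$ is a continuous $m$-subharmonic exhaustion of $D$.
\end{proof}

\begin{remark}{\rm In general, one cannot take $U=D\cap S$ in (b). Let $n=3$ and $m=2$. The Gauss map of the smooth ample divisor $Y$ is finite, hence onto. So there are slices of any mesh with a prescribed tangent plane at a prescribed point. A $\mathcal C^2$-smooth non-pseudoconvex $D$ therefore has non-pseudoconvex slices of any mesh. By Theorem \ref{sets}, their defects disappear as $\eps\to0$ exactly when the Levi form has non-negative trace.}
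\end{remark}

We turn to functions. Fix any sequence of slices $S_k$ of mesh $\eps_k\to0$. Let $D\subset\C^n$ be open. We say that open sets $D_k\subset D$ \textit{exhaust} $D$ if each compact subset of $D$ lies in almost all of them. The \textit{upper limit} of functions $u_k$ on $S_k\cap D_k$ is the upper semicontinuous function
$$z\mapsto\limsup_{k\to\infty,\ S_k\ni w\to z}u_k(w),\qquad z\in D.$$

\begin{theorem}\label{fun} A function $u:D\to[-\infty,\infty)$ is $m$-subharmonic if and only if it is the upper limit of plurisubharmonic functions $u_k$ on $S_k\cap D_k$, for some sets $D_k$ exhausting $D$.

If $u$ is $m$-subharmonic, finite and continuous, then the $u_k$ can be chosen smooth, strictly plurisubharmonic and such that $\sup_{S_k\cap D_k}|u_k-u|\to0$.
\end{theorem}

\begin{proof} Let $u$ be such an upper limit. Suppose that $u-\phi$ has a finite local maximum at $p$ and that $H=dd^c\phi(p)\notin\overline{\Gamma_m}$. Adding a small multiple of $\|z-p\|^2$ to $\phi$, we make the maximum strict. Take $\psi$ from Proposition \ref{cell}(ii). Choose a closed ball $B\subset D$ centered at $p$ on which $p$ is the only maximum point, and such that the form (\ref{levi}) with $g=\phi$ has a negative eigenvalue for all $z\in B$, $y\in Y$.

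Along a subsequence, there are $w_k\in S_k$ with $w_k\to p$ and $u_k(w_k)\to u(p)$. Put $\phi_k=\phi+\eps_k^2\psi\circ y_{S_k}$, and let $z_k$ be a maximum point of $u_k-\phi_k$ on $S_k\cap B$. Any cluster point $z$ of $(z_k)$ satisfies $(u-\phi)(z)\ge(u-\phi)(p)$, so $z_k\to p$. For large $k$ the function $u_k-\phi_k$ thus has a finite local maximum at $z_k$. But it is strictly subharmonic on a small analytic disc through $z_k$; a contradiction.

Conversely, let $u$ be $m$-subharmonic, and let $V_1\Subset V_2\Subset\dots$ be open sets with union $D$. Take smooth strictly $m$-subharmonic functions $v_j$ near $\overline{V_j}$ which decrease to $u$. If $u$ is finite and continuous, we may also assume that $|v_j-u|\le1/j$ on $V_j$. Let $j=j(k)$ tend to infinity so slowly that, for large $k$, Lemma \ref{app} gives functions $u_k=(v_j)_{S_k}$ on $S_k\cap V_j$ with
$$|u_k-v_j|\le1/j,\qquad\eps_k\sup_{V_j}\|dv_j\|\le1/j.$$
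Put $D_k=V_{j(k)}$. The upper limit of the $u_k$ is at most $v_i$ on $V_i$ for every $i$, hence at most $u$. On the other hand, for $z\in D$ choose $w_k\in S_k$ with $\|w_k-z\|\le C_0\eps_k$. For large $k$,
$$u_k(w_k)\ge v_j(z)-(1+C_0)/j\ge u(z)-(1+C_0)/j.$$
This proves both assertions.
\end{proof}

\begin{remark}{\rm The cone $\Gamma_m$ is not an accident of the construction: no equidistributed family of slices can give a larger one. By periodicity and (\ref{class}), the currents $\eps_k^{2(n-m)}[S_k]$ tend to a positive multiple of $\beta^{n-m}$. Now let $Z_k$ be any closed $m$-dimensional submanifolds of $D$ with $c_k[Z_k]\to\beta^{n-m}$ for some $c_k>0$. Let $u\in\mathcal C^2(D)$, and let $u_k$ be smooth plurisubharmonic functions on $Z_k$ with $\sup_{Z_k}|u_k-u|\to0$. The positive closed currents $T_k^j=c_k(dd^cu_k)^j\wedge[Z_k]$ satisfy $T_k^{j+1}=dd^c(u_kT_k^j)$. By induction on $j$, they tend to $(dd^cu)^j\wedge\beta^{n-m}$ for $j\le m$. These forms are therefore positive, and $u$ is $m$-subharmonic.}
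\end{remark}

Theorem \ref{fun} yields a Poletsky formula for $m$-subharmonic envelopes. Call a sequence of analytic discs $f_k:\overline\D\to S_k$, defined for large $k$, \textit{admissible for} $z\in D$ if $f_k(0)\to z$ and all the images lie in one compact subset of $D$.

\begin{corollary} The largest $m$-subharmonic minorant of a continuous function $\varphi:D\to\R$ is
$$F(z)=\inf\Big\{\liminf_{k\to\infty}\frac1{2\pi}\int_0^{2\pi}\varphi(f_k(e^{i\theta}))\,d\theta:\ (f_k)\text{ is admissible for }z\Big\}.$$
\end{corollary}

\begin{proof} Let $u\le\varphi$ be $m$-subharmonic. Let $(f_k)$ be admissible for $z$, with images in a compact set $K\subset D$, and let $\eta>0$. By Dini's theorem, there is a smooth strictly $m$-subharmonic $v$ near $K$ with $u\le v\le\varphi+\eta$ on $K$. The functions $v_{S_k}\circ f_k$ are subharmonic, and $v_{S_k}-v\to0$ uniformly. Hence $u\le F$.

For an open set $V\Subset D$, let $u_k(w)$ be the infimum of the boundary means of $\varphi\circ f$ over all analytic discs $f$ in $S_k\cap V$ with $f(0)=w$. By the Poletsky--Rosay theorem \cite{Ros}, $u_k$ is plurisubharmonic on $S_k\cap V$. By Theorem \ref{fun}, the upper limit $u_V$ of the $u_k$ is $m$-subharmonic on $V$. Clearly, $F\le u_V\le\varphi$ there. As $V$ increases to $D$, the $u_V$ decrease to an $m$-subharmonic function lying between $F$ and $\varphi$. By the first part, it equals $F$.
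\end{proof}

In the same sense, the complex Hessian equation in $\C^n$ is the limit of the Monge--Amp\`ere equations on the slices, with the same right-hand side.

\begin{proposition}\label{MA} Let $D$ be a bounded open set. Let $u$ be smooth and strictly $m$-subharmonic near $\overline D$, with $(dd^cu)^m\wedge\beta^{n-m}=f\beta^n$. Then there are $C,\eps_0>0$ with the following property. If $S$ is a slice of mesh $\eps<\eps_0$, and $v\in\mathcal C(\overline D\cap S)$ is a plurisubharmonic solution of
$$(dd^cv)^m=f\beta^m\ \text{ on }D\cap S,\qquad v=u\ \text{ on }\partial D\cap S,$$
then $|v-u|\le C\eps$ on $D\cap S$.
\end{proposition}

\begin{proof} Apply Lemma \ref{app} on a neighborhood of $\overline D$. Since $f$ has a positive lower bound there, for a large constant $C_1$ and small $\eps$ we have
$$\big((1-C_1\eps)\,dd^cu_S\big)^m\le f\beta^m\le\big((1+C_1\eps)\,dd^cu_S\big)^m.$$
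Also, $|(1\pm C_1\eps)u_S-u|\le C_2\eps$ on $\overline D\cap S$. The comparison principle \cite{BT} on the relatively compact open subset $D\cap S$ of the Stein manifold $S$ gives
$$(1+C_1\eps)u_S-C_2\eps\le v\le(1-C_1\eps)u_S+C_2\eps.\qedhere$$
\end{proof}

Our last main result describes $m$-subharmonic convexity by polynomials. For a compact set $K\subset\C^n$, denote by $\widehat K$ its polynomial hull and by $K^\delta$ its closed $\delta$-neighborhood. Let $K_{(m)}$ be the compact set of the points $z$ such that $u(z)\le\max_Ku$ for all continuous $m$-subharmonic functions $u$ on $\C^n$.

\begin{theorem}\label{hull} For every non-empty compact set $K\subset\C^n$ and every $\delta>0$ there is an $\eps_0>0$ such that
$$\widehat{K\cap S}\subset(K_{(m)})^\delta\qquad\text{and}\qquad K_{(m)}\cap S\subset\widehat{K^\delta\cap S}$$
for all slices $S$ of mesh less than $\eps_0$.
\end{theorem}

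\begin{proof} Write $L=K_{(m)}$. Let $Z$ be a compact set disjoint from $L$. Taking a finite maximum and regularizing, we find a smooth strictly $m$-subharmonic function $h_Z$ on $\C^n$ with $h_Z<0$ on $L$ and $h_Z>0$ on $Z$.

For the first inclusion, take an open ball $B\supset K$ and
$$Z=\{z\in\overline B:\dist(z,L)\ge\delta\}.$$
If $S$ is fine enough, Lemma \ref{app} gives a plurisubharmonic function on $S\cap B$ which is negative on $K\cap S$ and positive on $Z\cap S\cap B$. The set $\widehat{K\cap S}$ lies in the Stein manifold $S\cap B$. Each holomorphic function on $S\cap B$ extends to $B$, and hence is a locally uniform limit of polynomials. So $\widehat{K\cap S}$ is the holomorphic hull of $K\cap S$ in $S\cap B$, which equals its plurisubharmonic hull. Therefore it does not meet $Z$.

Suppose that the second inclusion fails for slices $S_k$ with mesh tending to $0$. Then there are $z_k\in L\cap S_k$ and polynomials $f_k$ with $|f_k(z_k)|>|f_k|$ on $K^\delta\cap S_k$. For large $k$ the latter set is non-empty, so $f_k$ is non-constant on the connected manifold $S_k$. Put
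$$c_k=\max_{L^{\delta/2}\cap S_k}|f_k|,\qquad U_k=\{z\in S_k:|f_k(z)|<c_k\}.$$
The set $U_k$ is Stein and contains $K^\delta\cap S_k$. Its complement in $S_k$ meets $L^{\delta/2}$ but, by the maximum principle, contains no point at distance less than $\delta/2$ from $L$. So the set $E$ from Lemma \ref{ker} satisfies
$$\dist(E,K)\ge\delta,\qquad\dist(E,L)=\delta/2,$$
and $\Omega=\C^n\setminus E$ satisfies $(L_m)$.

Apply Lemma \ref{oka} with $\B_R\supset L^\delta$ and $Q=L^{\delta/4}$. The positive continuous function $w=e^{t\rho}$, $t=t(Q)$, is $m$-subharmonic in the interior of $Q$. Moreover,
\begin{equation}\label{gap}
\max_K\rho\le-\log\delta+1/8<-\log(\delta/2)\le\max_L\rho.
\end{equation}
Let $V=\{\dist(\cdot,L)<\delta/8\}$, and choose $N>0$ with $Nh_{\partial V}>w$ on $\partial V$. The function which equals $\max(w,Nh_{\partial V})$ on $V$ and $Nh_{\partial V}$ outside $V$ is continuous and $m$-subharmonic on $\C^n$. It coincides with $w$ on $L$. Hence $\max_Lw=\max_Kw$, which contradicts (\ref{gap}).
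\end{proof}

We also obtain the conclusion of (3), with no assumption on slices, for strictly $m$-pseudoconvex domains. These are the sets $D=\{z\in V:r(z)<0\}\Subset V$, where $r$ is smooth and strictly $m$-subharmonic on the open set $V$ and $dr\neq0$ on $\partial D$. The cut-off in the proof is taken from \cite{IP}.

\begin{corollary} A strictly $m$-pseudoconvex domain is convex with respect to the smooth solutions of $\bar\partial f\wedge(\partial\bar\partial f)^{n-m}=0$.
\end{corollary}

\begin{proof} Let $K\subset D$ be compact, and let $z\in D$ satisfy $r(z)>\max_Kr$. It suffices to separate $z$ from $K$. Shrinking $V$, we may assume that Lemma \ref{app} applies to $r$ on $V$ and that $\{r\le2c\}$ is a compact subset of $V$ for some $c>0$. For a fine slice $S\ni z$, the set $U=\{r_S<c\}$ is Stein and contains $\overline D\cap S$, and $r_S(z)>r_S$ on $K\cap S$. So there is an $h\in\mathcal O(U)$ with $|h(z)|>1$ and $|h|<1$ on $K\cap S$. By the Docquier--Grauert tubular neighborhood theorem, $h$ extends holomorphically to a neighborhood of $U$ in $\C^n$.

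Write $S=\{g=0\}$ with an entire map $g:\C^n\to\C^{n-m}$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi(0)=1$ and support in $(-1,1)$. For small $\tau>0$ the function $f=h\,\chi(\|g\|^2/\tau)$, extended by $0$, is smooth on $D$, and $|f(z)|>1>\max_K|f|$. Both $\bar\partial f$ and $\partial\bar\partial f$ lie in the ideal generated by $d\bar g_1,\dots,d\bar g_{n-m}$. So a product of $n-m+1$ of them vanishes.
\end{proof}

\begin{remark}{\rm We close with three questions which the above arguments leave open.}
\begin{enumerate}
\item Do Theorems \ref{sets} and \ref{fun} have analogues for an arbitrary K\"ahler form on a Stein manifold in place of $\beta$, with suitable non-periodic slices?
\item Does every point of an $m$-pseudoconvex open set lie on a closed $m$-dimensional Stein submanifold of that set?
\item How fast may $\delta$ tend to $0$ with the mesh in Theorem \ref{hull}?
\end{enumerate}
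\end{remark}

\end{document}
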